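\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[prop]{\bf Remark}
\newtheorem{example}[prop]{\bf Example}
\numberwithin{equation}{section}

\newcommand{\res}[1]{\mathop{\mathrm{res}}(#1)}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\loc}{\mathrm{loc}}

\title{An elementary proof of the theorems on the on-diagonal
singularities of Schr\"odinger Green functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Br\"uning, Geyler and Pankrashkin proved that the on-diagonal singularity
of the Green function of a magnetic Schr\"odinger operator is independent
of the potentials in dimension two, and that in dimension three it is
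unchanged by scalar perturbations from $L^p_\loc$, $p>3$. We derive both
theorems, together with the existence of the Green function, from one
local integral equation. The tools are Green's formula, H\"older's
inequality and the Riesz representation theorem. The proof needs no
curvature bounds, and it also gives the three-dimensional singularity for
an arbitrary smooth magnetic field.

\section{Introduction}

To add a point interaction to a Schr\"odinger operator
$H_{A,U}=-\Delta_A+U$ on a Riemannian manifold $X$, one needs the value of
its Green function $G_{A,U}(x,y;\zeta)$ at $x=y$ \cite{AGHH}. In
dimensions two and three this value is infinite. One therefore subtracts a
singular term which does not depend on $\zeta$ and leaves a remainder
continuous on $X\times X$. The question is how this term depends on the
vector potential $A$ and the scalar potential $U$.

For manifolds of bounded geometry the question was answered by Br\"uning,
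Geyler and Pankrashkin \cite[Theorems 15 and 16]{BGP1}. In dimension two
the singular term is always $\frac1{2\pi}\log(1/d(x,y))$. In dimension
three, two scalar potentials give the same singular term if their
difference lies in $L^p_\loc$ for some $p>3$; if $A=0$ and $U$ itself lies
in such a class, the term is $1/(4\pi d(x,y))$. The two-dimensional
theorem is used in \cite{Oz} to construct point interactions in a magnetic
field. The recent work \cite{CCF} controls the singularity in Euclidean
space, for polynomially bounded $A$ and $0\le U\in L^p_\loc$, $p>3$, by
means of \cite{BGP2} and the heat kernel asymptotics of \cite{BK}.

The proof in \cite{BGP1} is the only one known to us in full generality.
It starts from global bounds for $G_{A,U}$, obtained in \cite{BGP2} from
Gaussian heat kernel estimates and semigroup domination. It then treats
separately the free Laplacian, the spectral parameter, smooth potentials,
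singular potentials and the magnetic field. These steps use composition
rules for several classes of kernels, smooth approximation of potentials,
elliptic regularity on $X\times X$, a Neumann series, and estimates for
the derivatives of the free Green function.

Our aim is a proof which needs none of this. We compare $G_{A,U}$ with an
explicit kernel $P$ supported near the diagonal, and obtain the equation
\begin{equation}\label{intro}
G=P+TG
\end{equation}
(Proposition~\ref{prop-G}). The operator $T$ is explicit as well. It has
finite range, so the behavior of $X$, $A$ and $U$ at infinity never enters
an estimate. It also improves local integrability, and $T^4$ maps
$L^2_\loc$ to continuous functions. We regard the second argument of a
kernel as a parameter, so these mapping properties give joint continuity
directly. Each of the two theorems then follows from \eqref{intro} in a
few lines (Theorems~\ref{th-2d} and~\ref{th-3d}).

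The ingredients are classical. The parametrix method goes back to Levi
\cite{Levi}. The closest earlier argument is Aubin's construction of the
Green function of a compact manifold from a truncated fundamental solution
\cite[Chapter 4]{Aub}; see \cite{Rob} for operators with a potential. The
phase factor in $P$ is the one used in gauge invariant magnetic
perturbation theory \cite{Nen}. Raising the integrability exponent in
finitely many steps is a standard way to handle $L^2_\loc$ potentials; see
\cite[Section 4]{BMS}. Kernels are treated as continuous $L^2$-valued maps
in \cite{Sim,BGP2} and, for the free Laplacian, in \cite[Example 8]{BGP1}.
Our contribution is to combine these devices so that no prior information
on the Green function is required.

\section{Definitions and preliminaries}

Let $X$ be a complete connected Riemannian manifold of dimension
$\nu\in\{2,3\}$ with injectivity radius $r_\mathrm{inj}>0$. We write $d$
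for the distance and $D$ for the diagonal of $X\times X$. Given a smooth
real 1-form $A$, put $\nabla_Au=du+iuA$ and
$-\Delta_A=\nabla_A^*\nabla_A$. For a real $U\in L^2_\loc(X)$, let
$H_{A,U}$ be the closure in $L^2(X)$ of $-\Delta_A+U$ on $C_0^\infty(X)$.
We call $U$ \emph{admissible} (for $A$) if $H_{A,U}$ is self-adjoint.

This includes the setting of \cite{BGP1}. There $X$ has bounded geometry
and $U$ belongs to the class $\mathcal P(X)$: its positive part is in
$L^2_\loc(X)$ and its negative part is a finite sum of functions from
spaces $L^{p_i}(X)$, $2\le p_i\le\infty$. The self-adjointness of
$H_{A,U}$ for such $U$, see \cite{BGP2}, is presupposed in the statement
of the theorems, and we use no other property of these operators.

For $\zeta$ in the resolvent set $\res{H_{A,U}}$ let
$R(\zeta)=(H_{A,U}-\zeta)^{-1}$. The \emph{Green function} is a locally
integrable function $G_{A,U}(\cdot,\cdot\,;\zeta)$ on $X\times X$ such that
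\[
R(\zeta)\phi(x)=\int_XG_{A,U}(x,y;\zeta)\,\phi(y)\,dy,
\qquad\phi\in C_0^\infty(X).
\]
It is unique up to a null set; its existence will be proved below. A
kernel is called continuous if it agrees almost everywhere with a
continuous function.

Put $\LL^p=L^p_\loc(X)$ for $1\le p<\infty$, and let $\LL^\infty$ denote
$C(X)$ with the topology of locally uniform convergence. Let $\KK(p)$ be
the space of continuous maps
\[
X\ni y\mapsto K(\cdot,y)\in\LL^p ,
\]
identified in the usual way with locally integrable kernels $K(x,y)$. In
particular, $\KK(\infty)=C(X\times X)$. Operators act on kernels in the
first argument. Since a composition of continuous maps is continuous,
\begin{equation}\label{principle}
\text{a continuous operator $\LL^p\to\LL^q$ maps $\KK(p)$ into $\KK(q)$.}
\end{equation}

The standard singularity is $S(x,y)=s(d(x,y))$, where
\[
s(t)=\frac1{2\pi}\log\frac1t\quad(\nu=2),
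\qquad
s(t)=\frac1{4\pi t}\quad(\nu=3).
\]
In both cases $t^{\nu-1}s'(t)=-1/|\SSS^{\nu-1}|$. Put $q_2=\infty$ and
$q_3=3$. For $1\le r\le\infty$ the inequality $r<q_\nu$ is equivalent to
$1-1/r<2/\nu$, and it implies $\int_0^1s(t)^rt^{\nu-1}dt<\infty$.

In polar coordinates $(t,\omega)$ about $x$, with
$t=d(x,y)<r_\mathrm{inj}$, the volume element is
$dy=\theta(x,y)\,t^{\nu-1}dt\,d\omega$. The function $\theta$ is smooth
and positive on $\{d<r_\mathrm{inj}\}\subset X\times X$. In normal
coordinates $\theta=\sqrt{\det g_{jk}}$ and the first derivatives of
$g_{jk}$ vanish at the center. Hence
\begin{equation}\label{theta}
\theta(x,x)=1,\qquad
\partial_t\theta=O(t)\quad\text{locally uniformly in }x.
\end{equation}

Fix $\rho$ with $0<\rho<\min(1,r_\mathrm{inj})$. For a compact set
$Y\subset X$, its closed $\rho$-neighborhood $Y_\rho$ is compact too. We
call a kernel $K$ \emph{weakly singular} if it is continuous outside $D$,
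vanishes for $d\ge\rho$, and satisfies $|K|\le c_Y|S|$ on
$(Y\times Y)\setminus D$ for every compact $Y$. The same letter denotes
the operator $Kf(x)=\int_XK(x,y)f(y)\,dy$.

\begin{lemma}[\textbf{Weakly singular kernels}]\label{lem-K}
Let $K$ be weakly singular.

\textup{(A)} For $1\le r<q_\nu$ the maps $x\mapsto K(x,\cdot)$ and
$y\mapsto K(\cdot,y)$ are continuous from $X$ to $L^r(X)$. In particular,
$K\in\KK(r)$.

\textup{(B)} If $1\le p\le q\le\infty$ and $1/p-1/q<2/\nu$, then
$K:\LL^p\to\LL^q$ is continuous.
\end{lemma}

\begin{proof}
(A) For $0<\epsilon<\rho$ the kernel $K_\epsilon=\min(1,d/\epsilon)^2K$,
set equal to zero on $D$, is continuous on $X\times X$ and vanishes for
$d\ge\rho$. So $x\mapsto K_\epsilon(x,\cdot)\in L^r(X)$ is continuous. It
remains to note that, locally uniformly in $x$,
\[
\|K(x,\cdot)-K_\epsilon(x,\cdot)\|_r^r
\le c\int_0^\epsilon s(t)^rt^{\nu-1}dt\to0\qquad(\epsilon\to0).
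\]
The other argument of $K$ is treated in the same way.

(B) This is Young's inequality. Define $r$ by $1-1/r=1/p-1/q$; then
$1\le r<q_\nu$. If $q=\infty$, then $r$ is conjugate to $p$, and the claim
follows from (A) and H\"older's inequality. If $q<\infty$ and $x$ lies in
a compact set $Y$, H\"older's inequality with three factors gives
\[
|Kf(x)|\le\Big(\int_{Y_\rho}|K(x,y)|^r|f(y)|^p\,dy\Big)^{1/q}\,
\|K(x,\cdot)\|_r^{\,r(1-1/p)}\,\|f\|_{L^p(Y_\rho)}^{1-p/q}.
\]
Raise this to the power $q$ and integrate over $x\in Y$. By (A) the norms
$\|K(x,\cdot)\|_r$ and $\|K(\cdot,y)\|_r$ are bounded for $x,y\in Y_\rho$,
so $\|Kf\|_{L^q(Y)}\le c\|f\|_{L^p(Y_\rho)}$.
\end{proof}

\section{Parametrix in the presence of a magnetic field}

For $d(x,y)<r_\mathrm{inj}$ let $a(x,y)$ be the integral of $A$ along the
shortest geodesic from $x$ to $y$. This function is real and smooth, and
it vanishes on $D$. Choose a smooth function $\chi$ equal to $1$ on
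$[0,\rho/2]$ and to $0$ on $[\rho,\infty)$, put $h=\chi s$, and define the
weakly singular kernel
\begin{equation}\label{def-P}
P(x,y)=e^{ia(x,y)}\,h\big(d(x,y)\big),
\end{equation}
understood as zero for $d(x,y)\ge\rho$.

\begin{lemma}[\textbf{Green's representation}]\label{lem-P}
There is a weakly singular kernel $E$ such that
\begin{equation}\label{rep}
\phi=P(-\Delta_A\phi)+E\phi\qquad\text{for all }\phi\in C_0^\infty(X).
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$ and put $t=d(x,\cdot)$ and $v=\overline{P(x,\cdot)}=e^{-ia}h(t)$;
all derivatives below are taken in $y$. For $y\ne x$ define
$E(x,y)=\overline{\Delta_Av(y)}$. This kernel is smooth outside $D$ and
vanishes for $d\ge\rho$.

The form $\beta=A-da$ depends smoothly on $(x,y)$ and satisfies
$\nabla_Ae^{-ia}=e^{-ia}\nabla_\beta$. Moreover $\beta(\partial_t)=0$,
because $\partial_ta=A(\partial_t)$. Therefore the cross term
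$2i\langle\beta,dh\rangle$ in $\Delta_\beta h$ vanishes, and for
$0<t\le\rho$
\[
e^{ia}\Delta_Av=\Delta_\beta h
=\Big(h''+\frac{\nu-1}{t}\,h'\Big)+\frac{\partial_t\theta}{\theta}\,h'
+\big(i\operatorname{div}\beta-|\beta|^2\big)h .
\]
The first term on the right is zero for $t\le\rho/2$. The second is
$O(t^{2-\nu})$ by \eqref{theta}. Thus all three terms are $O(s(t))$,
locally uniformly in $x$, and $E$ is weakly singular.

Now apply Green's formula in the region $t>\epsilon$, where
$\epsilon<\rho/2$. Since $(\nabla_Av)(\partial_t)=e^{-ia}h'(t)$, it reads
\begin{multline*}
\int_{t>\epsilon}\Big(\bar v\,(-\Delta_A\phi)
+\overline{\Delta_Av}\,\phi\Big)dy\\
=\epsilon^{\nu-1}\int_{\SSS^{\nu-1}}
e^{ia}\Big(s(\epsilon)\,(\nabla_A\phi)(\partial_t)-s'(\epsilon)\,\phi\Big)
\theta\,\Big|_{t=\epsilon}\,d\omega .
\end{multline*}
As $\epsilon\to0$ we have $\epsilon^{\nu-1}s(\epsilon)\to0$, while
$-\epsilon^{\nu-1}s'(\epsilon)=1/|\SSS^{\nu-1}|$. So the right-hand side
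tends to $\phi(x)$, which proves \eqref{rep}.
\end{proof}

\begin{example}[\textbf{Uniform field in $\RR^3$}]\label{ex-landau}
For $A=\frac12(\mathbf B\times x)\cdot dx$ with a constant vector
$\mathbf B$, integration along a segment gives
$a(x,y)=\frac12\mathbf B\cdot(x\times y)$. Near the diagonal, therefore,
\[
P(x,y)=\frac{1}{4\pi|x-y|}\exp\Big(\frac i2\,\mathbf B\cdot(x\times y)\Big).
\]
This is the singular term extracted in \cite[Example 14]{BGP1} from the
explicit Green function of the Landau Hamiltonian.
\end{example}

\section{Integral equation for singular scalar potentials}

Let $U$ be admissible and $\zeta\in\res{H_{A,U}}$. Define
\begin{equation}\label{def-T}
Tu=Eu-P\big((U-\zeta)u\big).
\end{equation}

\begin{lemma}[\textbf{Gain of integrability}]\label{lem-T}
Let $2\le m<\infty$, $2\le p\le q\le\infty$ and
\begin{equation}\label{gain}
\frac1p-\frac1q<\frac2\nu-\frac1m .
\end{equation}
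For $W\in L^m_\loc(X)$ the operator $PW:u\mapsto P(Wu)$ is continuous from
$\LL^p$ to $\LL^q$, and so is $T$ if $U\in L^m_\loc(X)$. In particular,
for every admissible $U$ the operator $T$ is continuous in $\LL^2$ and in
$\LL^\infty$, and $T^4:\LL^2\to\LL^\infty$ is continuous.
\end{lemma}

\begin{proof}
Multiplication by $W$ is continuous from $\LL^p$ to $\LL^k$, where
$1/k=1/p+1/m\le1$. By \eqref{gain} and Lemma~\ref{lem-K}(B), the operators
$P:\LL^k\to\LL^q$ and $E:\LL^p\to\LL^q$ are continuous. For $m=2$ the
right-hand side of \eqref{gain} is at least $1/6$. So we may take $p=q$,
and we may also lower $1/p$ by $1/8$:
\[
\LL^2\xrightarrow{\;T\;}\LL^{8/3}\xrightarrow{\;T\;}\LL^4
\xrightarrow{\;T\;}\LL^8\xrightarrow{\;T\;}\LL^\infty .\qedhere
\]
\end{proof}

The last assertion will be used through the identity
\begin{equation}\label{iter}
u=f+Tu\quad\Longrightarrow\quad u=(1+T+T^2+T^3)f+T^4u ,
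\end{equation}
valid for functions in $\LL^2$ and hence for kernels in $\KK(2)$.

\begin{prop}[\textbf{Equation for the Green function}]\label{prop-G}
The Green function $G=G_{A,U}(\cdot,\cdot\,;\zeta)$ exists, belongs to
$\KK(q)$ for $2\le q<q_\nu$, is continuous outside $D$, and satisfies
\begin{equation}\label{main}
G=P+TG .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{rep} and \eqref{def-T}, $u=P(H_{A,U}-\zeta)u+Tu$ for
$u\in C_0^\infty(X)$. Since $P$ and $T$ are continuous in $\LL^2$, this
extends by closure to the domain of $H_{A,U}$. With $R=R(\zeta)$ we obtain
\begin{equation}\label{res-eq}
Rf=Pf+TRf=P\big(f-(U-\zeta)Rf\big)+ERf,\qquad f\in L^2(X).
\end{equation}
The operator $P:\LL^2\to\LL^\infty$ is continuous by Lemma~\ref{lem-K}(B).
Hence \eqref{iter} and Lemma~\ref{lem-T} show that $R:L^2(X)\to\LL^\infty$
is continuous. Consequently, for a compact $Y$, the norms of $Rf$ and of
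$f-(U-\zeta)Rf$ in $L^2(Y_\rho)$ are at most $c\|f\|_2$. For $x,x'\in Y$,
\eqref{res-eq} now gives
\[
|Rf(x)-Rf(x')|\le c\,\Big(\|P(x,\cdot)-P(x',\cdot)\|_2
+\|E(x,\cdot)-E(x',\cdot)\|_2\Big)\|f\|_2 .
\]
By Lemma~\ref{lem-K}(A), the bounded functional $f\mapsto Rf(x)$ thus
depends norm continuously on $x$.

The same holds with $\bar\zeta$ in place of $\zeta$. The Riesz theorem
provides a continuous map $X\ni y\mapsto g_y\in L^2(X)$ with
$R(\bar\zeta)f(y)=\langle f,g_y\rangle$. For $\phi\in C_0^\infty(X)$ and
$f\in L^2(X)$,
\[
\langle f,R\phi\rangle=\langle R(\bar\zeta)f,\phi\rangle
=\Big\langle f,\int_X\phi(y)\,g_y\,dy\Big\rangle .
\]
So $R\phi=\int_X\phi(y)\,g_y\,dy$, that is, $G(\cdot,y)=g_y$ is the Green
function, and $G\in\KK(2)$. Taking $f=\phi$ in \eqref{res-eq} we get
\[
\int_X\phi(y)\,\big(g_y-P(\cdot,y)-Tg_y\big)\,dy=0 .
\]
The expression in parentheses is a continuous $\LL^2$-valued function of
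$y$, and $\phi$ is arbitrary. So it vanishes for every $y$, which is
\eqref{main}.

For $p=m=2$, condition \eqref{gain} says that $q<q_\nu$. For such $q$ we
have $TG\in\KK(q)$ by \eqref{principle} and $P\in\KK(q)$ by
Lemma~\ref{lem-K}(A). Hence $G\in\KK(q)$.

Finally, apply \eqref{iter} to \eqref{main}. The kernel $P$ vanishes for
$d\ge\rho$, and $T$ enlarges supports by at most $\rho$. Thus, for every
$y$, the function $G(\cdot,y)$ coincides with $(T^4G)(\cdot,y)$ on the set
$d(\cdot,y)>4\rho$, and $T^4G\in\KK(\infty)$. Since $G$ does not depend on
$\rho$, and $\rho$ may be taken arbitrarily small, $G$ is continuous
outside $D$.
\end{proof}

\section{Summary of results}

The next two theorems hold for every smooth real $A$. For $X$ of bounded
geometry and potentials in $\mathcal P(X)$ they contain Theorems 15 and 16
of \cite{BGP1}. As the Green functions are continuous outside $D$, the
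equalities in them hold at all points $x\ne y$.

\begin{theorem}[\textbf{The singularity in two dimensions}]\label{th-2d}
Let $\nu=2$, let $U$ be admissible and $\zeta\in\res{H_{A,U}}$. Then
\[
G_{A,U}(x,y;\zeta)=\frac1{2\pi}\log\frac1{d(x,y)}
+G^\mathrm{ren}_{A,U}(x,y;\zeta)
\]
with $G^\mathrm{ren}_{A,U}(\cdot,\cdot\,;\zeta)\in C(X\times X)$.
\end{theorem}

\begin{proof}
We have $G\in\KK(4)$ by Proposition~\ref{prop-G}, and
$T:\LL^4\to\LL^\infty$ is continuous by Lemma~\ref{lem-T} with $m=2$. So
$G-P=TG$ is continuous by \eqref{principle}. The kernel $P-S$ is
continuous too: near $D$ it equals $(e^{ia}-1)S$, which is locally
$O(d\,|\log d|)$.
\end{proof}

As in \cite{BGP1}, we write $L^{3+}_\loc(X)=\bigcup_{m>3}L^m_\loc(X)$.

\begin{theorem}[\textbf{The singularity in three dimensions}]\label{th-3d}
Let $\nu=3$.

\textup{(A)} Let $U_1,U_2$ be admissible, $U_1-U_2\in L^{3+}_\loc(X)$ and
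$\zeta_j\in\res{H_{A,U_j}}$. Then
$G_{A,U_1}(x,y;\zeta_1)-G_{A,U_2}(x,y;\zeta_2)$ is continuous on
$X\times X$.

\textup{(B)} Let $U\in L^{3+}_\loc(X)$ be admissible and
$\zeta\in\res{H_{A,U}}$. Then $G_{A,U}(x,y;\zeta)-P(x,y)$ is continuous on
$X\times X$. In particular, for $A=0$,
\[
G_{0,U}(x,y;\zeta)=\frac1{4\pi d(x,y)}+G^\mathrm{ren}_{0,U}(x,y;\zeta)
\]
with $G^\mathrm{ren}_{0,U}(\cdot,\cdot\,;\zeta)\in C(X\times X)$.
\end{theorem}

\begin{proof}
Take $m\in(3,\infty)$ such that $L^m_\loc(X)$ contains $U_1-U_2$ in case
(A), or $U$ in case (B). Choose $p\in[2,3)$ with $1/p+1/m<2/3$. Then
\eqref{gain} holds with $q=\infty$, and all the Green functions involved
lie in $\KK(p)$ by Proposition~\ref{prop-G}.

(A) Let $G_j$ and $T_j$ correspond to $(U_j,\zeta_j)$. Then $T_1-T_2=PW$
with $W=(U_2-\zeta_2)-(U_1-\zeta_1)\in L^m_\loc(X)$. Subtracting the two
equations \eqref{main} gives
\[
G_1-G_2=PWG_2+T_1(G_1-G_2).
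\]
Here $PWG_2\in\KK(\infty)$ by Lemma~\ref{lem-T} and \eqref{principle}. The
operator $T_1$ preserves $\KK(\infty)$, and $T_1^4$ maps $\KK(2)$ into
$\KK(\infty)$. So $G_1-G_2\in\KK(\infty)$ by \eqref{iter}.

(B) By Lemma~\ref{lem-T} and \eqref{principle}, $G-P=TG\in\KK(\infty)$. If
$A=0$, then $P-S$ vanishes near $D$ and is continuous elsewhere.
\end{proof}

\begin{rem}
By Theorem~\ref{th-3d}(B), for $U\in L^{3+}_\loc(X)$ the magnetic field
enters the three-dimensional singularity only through the factor
$e^{ia(x,y)}$; Example~\ref{ex-landau} is a special case. The class
$L^{3+}_\loc$ in Theorem~\ref{th-3d} cannot be replaced by $L^3_\loc$, as
Appendix~\ref{app} shows. The appendix is not used in the proofs above.
\end{rem}

\appendix

\section{On-diagonal singularity for radial potentials}\label{app}

Let $X=\RR^3$ and $A=0$, and let $U(x)=u(|x|)$ belong to
$\mathcal P(X)\cap L^{5/2}_\loc(X)$. Since $1/4<2/3-2/5$, the operator $T$
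maps $\LL^2$ to $\LL^4$ and $\LL^4$ to $\LL^\infty$. Iterating
\eqref{main} once, we get
\[
G=P-PUP+\big[(E+\zeta P)P+T^2G\big],
\]
and the bracket is continuous by Lemmas~\ref{lem-K} and~\ref{lem-T}. The
function $h-s$ is bounded, and the mean of $|x-z|^{-1}$ over the sphere
$|z|=t$ is $1/\max(t,|x|)$. Evaluating $PUP$ at $y=0$ therefore gives
\[
G(x,0;\zeta)=\frac1{4\pi|x|}
-\frac1{4\pi}\int_0^\rho\frac{t\,u(t)}{\max(t,|x|)}\,dt+O(1),
\qquad x\to0 .
\]
For the Coulomb potential $u(t)=\gamma/t$ the second term is
$\frac\gamma{4\pi}\log|x|+O(1)$, in agreement with
\cite[Example 12]{BGP1}. Now let $u(t)=1/(t\log(1/t))$ for $t<1/2$ and
$u(t)=0$ otherwise. Then $U\in L^3(\RR^3)$, but the second term is
$-\frac1{4\pi}\log\log(1/|x|)+O(1)$, which is unbounded.

\end{document}
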